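\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{propositioni}[theoremi]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Conventions}
\newtheorem*{org}{Organization}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
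\newcommand{\OO}{\mathcal{O}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\iso}{\cong}
\newcommand{\op}{\mathrm{op}}
\newcommand{\un}{\underline}
\newcommand{\qedb}{\hfill$\blacksquare$}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\mmod}{\mathsf{mod}}
\DeclareMathOperator{\reg}{\mathsf{reg}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\ddef}{\mathsf{def}}
\DeclareMathOperator{\Serre}{\mathsf{Serre}}
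\DeclareMathOperator{\Ex}{\mathsf{Ex}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}

\numberwithin{equation}{section}

\begin{document}
\title[All wild quivers have the same poset of exact structures]{All wild quivers have the same poset of exact structures and the same Ziegler topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the poset of exact structures on the category of representations of a connected wild quiver over an algebraically closed field does not depend on the quiver. The same holds for the poset of extriangulated substructures of the bounded derived category. It follows that any two connected wild quivers have homeomorphic Ziegler spectra up to topological indistinguishability, and homeomorphic Ziegler spectra if the field is countable. We also classify all connected acyclic quivers up to isomorphism of their posets of exact structures.
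\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nakaoka and Palu \cite{NP} introduced \emph{extriangulated categories} in order to treat exact and triangulated categories together. Such a category comes with a bifunctor $\E$ of extensions, and its \emph{substructures} are the closed subbifunctors of $\E$. Building on \cite{Eno1,Oga}, Enomoto \cite{Eno2} identified the poset of substructures with the poset of Serre subcategories of the abelian category $\ddef\E$ of \emph{defects}.

This leaves the problem of determining these posets, and of deciding how much they remember about the category. The first case to consider is that of a connected acyclic quiver $Q$. Fix an algebraically closed field $k$, and write
\begin{itemize}
\item $\Ex(Q)$ for the poset of exact structures on $\mmod kQ$,
\item $\Sub(Q)$ for the poset of substructures of the triangulated category $\mathsf D^b(\mmod kQ)$.
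\end{itemize}
If $Q$ is Dynkin, then $\Ex(Q)$ is a finite Boolean lattice \cite{Eno1,BHLR}. In general, $\Ex(Q)$ is the poset of open sets of the Ziegler spectrum $\Zg kQ$ with finitely many isolated points removed (see \cite{Sch,Sau}). Thus the Euclidean case follows from work of Prest \cite{Pre2} and Ringel \cite{Rin3}. For wild $Q$ one cannot hope to list the elements of these posets. Indeed, representation embeddings induce closed embeddings of Ziegler spectra \cite{Pre1}, so the spectrum of a wild quiver contains that of every other quiver.

The aim of this paper is to show that the wild case nevertheless has a simple answer: \emph{there is only one such poset}.

The key step is to cut the poset into pieces. Let $Q$ be wild. The indecomposable objects of $\mathsf D^b(\mmod kQ)$ are divided into classes $\B_i$ for $i\in\Z$. Here $\B_0$ is the Auslander--Reiten component containing the projective modules, $\B_1$ consists of the regular modules, and $\B_{i+2}=\B_i[1]$. Let $\A_i$ be the category of defects supported on $\B_i$. Let $\tau$ be the Auslander--Reiten translation, and put $\tau_i:=\tau^{-1}$ for even $i$ and $\tau_i:=\tau$ for odd $i$. For $\sigma=\tau^{\pm1}$, we call a Serre subcategory $\SS$ of $\A_j$ \emph{$\sigma$-absorbing} if every $F\in\A_j$ satisfies $\sigma^mF\in\SS$ for $m\gg0$.

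\begin{propositioni}[= Theorem \ref{thm:structure}]\label{prop:A}
Let $Q$ be a connected wild quiver. Then the following posets are isomorphic, where the second is ordered by componentwise inclusion.
\begin{enumerate}
\item The poset $\Sub(Q)$.
\item The poset of pairs $((\SS_i)_{i\in\Z},I)$, where $\SS_i$ is a Serre subcategory of $\A_i$ and $I$ is a subset of $\Z$, such that $\SS_i$ and $\SS_{i+1}$ are $\tau_i$-absorbing for every $i\in I$.
\end{enumerate}
\end{propositioni}

Thus everything is determined by the regular modules and the action of $\tau$ on them. Using this we obtain the main result.

\begin{theoremi}\label{thm:main}
Let $Q$ and $Q'$ be connected wild quivers. Then there are isomorphisms of posets
\[
\Ex(Q)\iso\Ex(Q')\qquad\text{and}\qquad\Sub(Q)\iso\Sub(Q').
\]
\end{theoremi}

In particular, these posets do not even detect the number of vertices. The isomorphisms do not in general come from equivalences of the categories of defects (Remark \ref{rem:inequivalent}). As a first application, we strengthen the mutual embeddings of Ziegler spectra mentioned above.

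\begin{corollaryi}[= Corollary \ref{cor:ziegler}]\label{cor:C}
Let $Q$ and $Q'$ be connected wild quivers. Then $\Zg kQ$ and $\Zg kQ'$ become homeomorphic after identifying topologically indistinguishable points. If $k$ is countable, then they are homeomorphic.
\end{corollaryi}

As a second application, we complete the classification for all connected quivers.

\begin{corollaryi}[= Corollary \ref{cor:classification}]\label{cor:D}
For connected acyclic quivers $Q$ and $Q'$, we have $\Ex(Q)\iso\Ex(Q')$ if and only if one of the following holds.
\begin{enumerate}
\item Both are Dynkin, with the same number of indecomposable non-projective modules.
\item Both are Euclidean, with the same tubular type.
\item Both are wild.
\end{enumerate}
\end{corollaryi}

The closest earlier result is due to Kerner \cite{Ker1}, who constructed bijections between the sets of regular Auslander--Reiten components of any two connected wild hereditary algebras. Crawley-Boevey and Kerner \cite{CK} showed that these bijections come from functors between categories of regular modules. Their theorem is an essential input here, and our passage from one quiver to another through perpendicular categories follows these two papers. Their functors are defined only on regular modules, as pointwise limits. Proposition \ref{prop:A} is what allows us to pass from them to whole module categories and derived categories.

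\begin{org}
Section \ref{sec2} collects the facts on defects and on wild quivers that we need. Proposition \ref{prop:A} is proved in Section \ref{sec3}, and Theorem \ref{thm:main} in Section \ref{sec4}. Section \ref{sec5} contains the proofs of Corollaries \ref{cor:C} and \ref{cor:D}.
\end{org}

\begin{conv}
The field $k$ is algebraically closed, and $D=\Hom_k(-,k)$. \emph{Quivers are finite, connected and acyclic}, and modules are finite-dimensional except in Section \ref{sec5}. We identify $\mmod kQ$ with the category of representations of $Q$. Subcategories are full and closed under isomorphisms, and indecomposable objects are considered up to isomorphism.
\end{conv}

\section{Preliminaries}\label{sec2}

\subsection{Defects over derived categories}
For a skeletally small abelian category $\A$, let $\Serre\A$ be the poset of its Serre subcategories. We write $\langle\GG\rangle$ for the Serre subcategory generated by a class $\GG$ of objects. We will often use that \emph{$\langle\GG\rangle$ consists of the objects having a finite filtration whose factors are subquotients of members of $\GG$}.

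The \emph{defect} of a conflation $A\to B\to C$ in an extriangulated category $\CC$ is the cokernel of $\CC(-,B)\to\CC(-,C)$.

\begin{theorem}[{\cite[Proposition A, Theorem B and Lemma 4.2]{Eno2}}]\label{thm:eno}
Let $(\CC,\E,\mathfrak s)$ be a skeletally small extriangulated category. Then the defects form an abelian category $\ddef\E$, and the poset of closed subbifunctors of $\E$ is isomorphic to $\Serre(\ddef\E)$. If $\CC$ is an exact category, then this poset is also isomorphic to the poset of exact structures contained in the given one.
\end{theorem}

Let $Q$ be a quiver, $H=kQ$ and $\TT=\mathsf D^b(\mmod H)$. The category $\TT$ has the Serre functor $\nu=\tau[1]$, see \cite{Hap}. Its defects form the category $\A$ of all finitely presented contravariant functors on $\TT$, so
\[
\Sub(Q)\iso\Serre\A.
\]
We write $h_A=\Hom(-,A)$ for $A\in\TT$. These functors are projective and injective in $\A$, and each object of $\A$ is the image of $h_f$ for some morphism $f$ of $\TT$ \cite{Fre}. The functor $\tau$ acts on $\A$ by $\tau F=F\circ\tau^{-1}$, so that $\tau h_A=h_{\tau A}$.

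The \emph{support} $\supp F$ of $F\in\A$ is the set of indecomposable objects $M$ with $F(M)\neq0$. For a set $\XX$ of indecomposable objects, the functors with support in $\XX$ form a Serre subcategory $\A_\XX$. For indecomposable $M$, the simple top $S_M$ of $h_M$ has support $\{M\}$. It lies in $\A$ because $\TT$ has Auslander--Reiten triangles.

\begin{lemma}\label{lem:support}
Every $F\in\A$ is the image of a morphism $h_C\to h_{\nu C'}$ with $C,C'\in\add(\supp F)$.
\end{lemma}
\begin{proof}
Write $F$ as the image of some $h_C\to h_{\nu C'}$. For $M\in\TT$ we have $\Hom(h_M,F)\iso F(M)$. Since $h_{\nu M}\iso D\Hom(M,-)$, we also have $\Hom(F,h_{\nu M})\iso DF(M)$. Hence we may delete the summands of $C$ and $C'$ on which $F$ vanishes.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\OO\subset\XX$ be sets of indecomposable objects, and suppose that $\OO\cap\supp F$ is finite for all $F\in\A_\XX$. Then each $F\in\A_\XX$ has a finite filtration whose factors lie in $\A_{\XX\setminus\OO}$ or are of the form $S_M$ with $M\in\OO$. Consequently,
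\[
\Serre\A_\XX\iso\Serre\A_{\XX\setminus\OO}\times2^{\OO},\qquad
\SS\mapsto(\SS\cap\A_{\XX\setminus\OO},\{M\in\OO\mid S_M\in\SS\}).
\]
\end{lemma}
\begin{proof}
If $F(M)\ne0$, then the image of a non-zero morphism $h_M\to F$ has top $S_M$. So the filtration exists by induction on $\sum_{M\in\OO}\dim F(M)$. It shows that the displayed map is an order embedding. A pair $(\SS',\OO')$ is the image of $\langle\SS',S_M\mid M\in\OO'\rangle$.
\end{proof}

Put $\DD:=\A_\XX$, where $\XX$ is the set of indecomposable non-projective $H$-modules.

\begin{lemma}\label{lem:modH}
Restriction to $\mmod H$ is an equivalence from $\DD$ to the category of defects of $\mmod H$. In particular, $\Ex(Q)\iso\Serre\DD$.
\end{lemma}
\begin{proof}
Restriction is fully faithful on $\DD$, since a natural transformation on $\mmod H$ extends by zero. Let $A$ and $C$ be modules and $\xi\colon C\to A[1]$ a morphism. As $H$ is hereditary, $\im h_\xi$ lies in $\DD$, and it restricts to the defect of the extension $\xi$. Every object of $\DD$ has this form by Lemma \ref{lem:support}. Finally, every kernel--cokernel pair in $\mmod H$ is a short exact sequence, so the last assertion follows from Theorem \ref{thm:eno}.
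\end{proof}

\subsection{Basic properties of wild quivers}
\emph{From here until the end of Section \ref{sec4}, the quiver $Q$ is wild}, and $n$ is its number of vertices. We refer to \cite{Ker2} for the standard facts below.

Let $\reg H$ be the category of regular modules. Put
\[
\B_0:=\{\tau^mP\mid m\in\Z,\ P\text{ indecomposable projective}\},
\]
let $\B_1$ be the set of indecomposable regular modules, and put $\B_{i+2}:=\B_i[1]$ and $\A_i:=\A_{\B_i}$. The sets $\B_i$ are $\tau$-stable and partition the indecomposable objects of $\TT$. The preprojective modules lie in $\add\B_0$ and the preinjective ones in $\add\B_2$. Moreover,
\begin{equation}\label{eq:hom}
\Hom(\B_i,\B_j)=0\quad\text{unless}\quad 0\le j-i\le2.
\end{equation}
It follows that
\[
\HH:=\add(\B_1\cup\B_2)
\]
is the heart of a $t$-structure on $\TT$. So $\HH$ is abelian, and its short exact sequences are the triangles with all three terms in $\HH$.

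We use the following three known results.

\begin{proposition}[{\cite{Bae,PT,Rin2}}]\label{prop:growth}
Let $M$ be an indecomposable non-preinjective module and $Y$ an indecomposable non-preprojective module. Then $\dim\Hom(M,\tau^mY)\to\infty$ as $m\to\infty$.
\end{proposition}

\begin{proposition}[{\cite{Rin1}, see also \cite{Ker2}}]\label{prop:tilting}
If $n\ge3$, then $H$ has a regular tilting module, and a quasi-simple regular module without self-extensions.
\end{proposition}

\begin{theorem}[{Strauss \cite{Str}, Crawley-Boevey--Kerner \cite{CK}}]\label{thm:CK}
Let $X$ be a quasi-simple regular $H$-module with $\Ext^1(X,X)=0$, and let $0\to\tau X\to Z\to X\to0$ be the almost split sequence.
\begin{enumerate}
\item The category $X^\perp=\{M\mid\Hom(X,M)=0=\Ext^1(X,M)\}$ is equivalent to $\mmod H'$, where $H'$ is the path algebra of a connected wild quiver with $n-1$ vertices. Under this equivalence $Z$ is an indecomposable regular $H'$-module.
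\item There is a full and dense functor $\Phi\colon\reg H'\to\reg H$ with $\Phi\tau_{H'}\iso\tau_H\Phi$. It annihilates exactly the morphisms which factor through $\add\{\tau_{H'}^jZ\mid j\in\Z\}$.
\end{enumerate}
\end{theorem}

The next two lemmas are of a kind familiar from \cite{Bae,Luk}. We prove them in the form that we need.

\begin{lemma}\label{lem:cogen}
Let $M$ be a module without preinjective summands, and $Y$ a non-zero module without preprojective summands. Then for $m\gg0$ we have $\Ext^1(M,\tau^mY)=0$, and $M$ embeds in a finite direct sum of copies of $\tau^mY$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is indecomposable. Call a module \emph{small} if it has no preinjective summands and its dimension is at most $\dim M$.

We first show that for $m\gg0$ we have $\Ext^1(N,\tau^mY)=0$ for all small $N$. We may assume that $N$ is indecomposable. This group is dual to $\Hom(\tau^{m-1}Y,N)$, which vanishes unless $N$ and $Y$ are both regular. In that case the image $L$ of a non-zero morphism is regular and small. Since $\tau^{-1}$ is right exact, $\tau^{1-m}L$ is a quotient of $Y$. On the other hand,
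\[
\dim\tau^{1-m}L=\dim\Hom(L,\tau^{m-1}DH)
\]
tends to infinity by Proposition \ref{prop:growth}, and it depends only on $m$ and the dimension vector of $L$. Small modules have only finitely many dimension vectors, so $m$ is bounded.

Thus for $m\gg0$ and small $N$, the dimension of $\Hom(N,\tau^mY)$ is given by the Euler form, and depends only on the dimension vector of $N$. By Proposition \ref{prop:growth}, for $m\gg0$ it is non-zero for all non-zero small $N$. We may also assume that $\Hom(J,\tau^mY)=0$ for the finitely many preinjective modules $J$ with $\dim J\le\dim M$.

Let $K$ be the intersection of the kernels of all morphisms $M\to\tau^mY$. Both $K$ and $M/K$ are small, the latter because it embeds in a sum of copies of $\tau^mY$. Hence every morphism $K\to\tau^mY$ extends to $M$, and is therefore zero. This forces $K=0$.
\end{proof}

\begin{lemma}\label{lem:resolution}
There is an exact sequence $0\to K\to R\to DH\to0$ in $\mmod H$ with $K$ and $R$ regular.
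\end{lemma}
\begin{proof}
If $n\ge3$, take a regular tilting module $T$. As $H$ is hereditary, $T$ is also cotilting, so there is such a sequence with $K,R\in\add T$.

Let $n=2$. Then $Q$ consists of $r\ge3$ arrows $1\to2$. The indecomposable injective modules $J_1$ and $J_2$ have dimension vectors $(1,0)$ and $(r,1)$. Choose submodules $K'\subset R'\subset J_2$ with dimension vectors $(1,1)$ and $(2,1)$. They are indecomposable and their dimension vectors are imaginary roots, so they are regular. Thus $J_1\iso R'/K'$ is a quotient in $\HH$ of a regular module. Then so is $\tau J_1$, and so is $J_2$ by the almost split sequence $0\to\tau J_2\to(\tau J_1)^r\to J_2\to0$. Hence there is an epimorphism $R\to DH$ in $\HH$ with $R$ regular. Its kernel in $\HH$ is regular because $\Hom(\B_2,\B_1)=0$.
\end{proof}

\section{Serre subcategories of the category of defects}\label{sec3}
In this section we prove Proposition \ref{prop:A}. Recall that $\tau_i=\tau^{-1}$ for even $i$ and $\tau_i=\tau$ for odd $i$. One should think of the objects $\tau_i^mC$, for $C\in\B_i\cup\B_{i+1}$ and $m\to\infty$, as converging to a single point between $\B_i$ and $\B_{i+1}$.

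\begin{definition}
For $i\in\Z$, let $\NN_i$ be the Serre subcategory of those $F\in\A$ such that each $C\in\B_i\cup\B_{i+1}$ satisfies $F(\tau_i^mC)=0$ for $m\gg0$.
\end{definition}

\begin{lemma}\label{lem:germ}
Let $E\in\add(\B_0\cup\B_1)$.
\begin{enumerate}
\item If $A\in\TT$ has no summand in $\B_1\cup\B_2$, then $\Hom(\tau^{-m}E,A)=0$ for $m\gg0$. In particular, $h_A\in\NN_0$.
\item For each $F\in\A$ there is $Y\in\HH$, independent of $E$, such that for $m\gg0$ we have $F(\tau^{-m}E)\iso\Hom(\tau^{-m}E,Y)$ as modules over $\End(\tau^{-m}E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $E$ and $A$ are indecomposable. By \eqref{eq:hom}, only two cases need attention. If $E,A\in\B_0$, the assertion holds because $\B_0$ is a directed component with finitely many $\tau$-orbits. If $E\in\B_1$ and $A\in\B_3$, it follows from Lemma \ref{lem:cogen}.

(2) Write $F=\im h_f$ with $f\colon A\to A'$. Let $f_1\colon A_1\to A_1'$ be the component of $f$ between the maximal direct summands lying in $\HH$. Let $K$, $Y$ and $L$ be the kernel, image and cokernel of $f_1$ in $\HH$, and put $M=\tau^{-m}E$ with $m\gg0$. By (1), $F(M)$ is the image of $\Hom(M,f_1)$. Again by (1), $\Hom(M,K[1])=0=\Hom(M,L[-1])$. So $\Hom(M,A_1)\to\Hom(M,Y)$ is surjective and $\Hom(M,Y)\to\Hom(M,A_1')$ is injective.
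\end{proof}

The following is the main technical result of the paper.

\begin{proposition}\label{prop:end}
Let $i\in\Z$.
\begin{enumerate}
\item Let $F\in\A$ with $F\notin\NN_i$. Then $\dim F(\tau_i^mC)\to\infty$ for each $C\in\B_i\cup\B_{i+1}$. Moreover, each $G\in\A$ with support in $\B_i\cup\B_{i+1}$ satisfies $\tau_i^mG\in\langle F\rangle$ for $m\gg0$.
\item There are $G_i\in\A$ and $U_i\in\langle\A_i,\A_{i+1}\rangle$ with the following properties. The functor $G_i$ has support in $\B_i\cup\B_{i+1}$ and does not lie in $\NN_i$. Every subquotient of $G_i$ which lies in some $\A_j$ belongs to $\langle\tau_i^mU_i\mid m\ge0\rangle$.
\item $\NN_i$ is a maximal proper Serre subcategory of $\A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Using the shift, we may assume that $i\in\{0,1\}$. The duality $D$ from $\TT$ to $\mathsf D^b(\mmod H^{\op})$ sends $\B_j$ to $\B_{2-j}$ and exchanges $\tau$ with $\tau^{-1}$. The assignment $F\mapsto D\circ F\circ D$ is exact and preserves representable functors by Serre duality, so it is a duality between the corresponding categories $\A$. It exchanges the cases $i=0$ and $i=1$. Hence we may assume that $i=0$.

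(1) Take $Y$ for $F$ as in Lemma \ref{lem:germ}. Then $Y\ne0$, since $F\notin\NN_0$. For large $j$, the object $\tau^jY$ is a module without preprojective summands. Likewise, for $E\in\add(\B_0\cup\B_1)$ and large $j$, the object $\tau^{-j}E$ is a module without preinjective summands. So the first assertion follows from Proposition \ref{prop:growth}. Moreover, Lemma \ref{lem:cogen} shows that for $m\gg0$ no non-zero endomorphism of $\tau^{-m}E$ annihilates $\Hom(\tau^{-m}E,Y)$. In other words, $F$ is faithful on $\End(\tau^{-m}E)$ for $m\gg0$.

By Lemma \ref{lem:support}, $G$ is the image of some $\eta\colon h_C\to h_{\nu C'}$ with $C,C'\in\add(\B_0\cup\B_1)$. Apply the above to $E=C\oplus C'$. After replacing $G$ by $\tau^{-m}G$ for any sufficiently large $m$, we may assume that $F$ is faithful on $\Hom(C',C)$. A basis of $F(C)$ gives a morphism $\varphi\colon h_C\to F^a$. Let $g\colon M\to C$ lie in the kernel of $\varphi$, that is, $F(g)=0$. Then $gu=0$ for all $u\colon C'\to M$, by faithfulness. Now $\eta(g)\in D\Hom(C',M)$ has the form $u\mapsto\eta_0(gu)$ for a fixed $\eta_0\in D\Hom(C',C)$. So $\eta(g)=0$. Therefore $G$ is a quotient of $\im\varphi\subset F^a$.

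(2) Take $0\to K\to R\to DH\to0$ as in Lemma \ref{lem:resolution}, and let $G_0$ be the image of $h_R\to h_{DH}$. Its support consists of modules with a non-zero morphism to $R$, so they are preprojective or regular. Since $h_{DH}/G_0$ embeds in $h_{K[1]}$, Lemma \ref{lem:germ} gives
\begin{equation}\label{eq:G0}
h_{DH}/G_0\in\NN_0.
\end{equation}
As $h_{DH}\notin\NN_0$, we obtain $G_0\notin\NN_0$.

Embed $\tau R$ in some $(DH)^a$ and pull back the surjection $R^a\to(DH)^a$. This gives an exact sequence and an embedding
\[
0\to K^a\to B\xrightarrow{\ p\ }\tau R\to0,\qquad B\hookrightarrow R^a.
\]
Put $U:=\coker h_p$. It is the image of $h_{\tau R}\to h_{K^a[1]}$, so $U\in\A_1$ by \eqref{eq:hom}. Put $\UU:=\langle\tau^{-m}U\mid m\ge0\rangle$.

{\bf (Claim)}: \emph{For each regular module $A$ and each $\xi\colon\tau R\to A[1]$, we have $\im h_\xi\in\UU$.}

Let $\ell(A)$ be the least $\ell\ge0$ such that $\Ext^1(\tau R,\tau^jA)=0$ for all $j\ge\ell$. It exists by Lemma \ref{lem:cogen}. We use induction on $\ell(A)$. If $\ell(A)=0$, then $\xi=0$. Suppose that $\ell(A)>0$. The functor $\im h_\xi/\im h_{\xi p}$ is a quotient of $U$, so it suffices to show $\im h_{\xi p}\in\UU$. Since $H$ is hereditary, $\xi p$ extends along $B\hookrightarrow R^a$ to a morphism with components $\xi_1,\dots,\xi_a\colon R\to A[1]$. Thus $\im h_{\xi p}\subset\sum_s\im h_{\xi_s}$. We have $\ell(\tau A)=\ell(A)-1$, so $\im h_{\tau\xi_s}\in\UU$ by induction. Hence $\im h_{\xi_s}\in\tau^{-1}\UU\subset\UU$, and the claim follows.

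Now put $U_0:=U\oplus\bigoplus_PS_P$, where $P$ runs through the indecomposable projective modules. Let $F$ be a non-zero subquotient of $G_0$ lying in some $\A_j$, so that $j\in\{0,1\}$.

Suppose that $j=0$. Then $F\in\NN_0$ by (1), so $\supp F$ is a finite set of preprojective modules. Hence $F$ has finite length, with composition factors of the form $\tau^{-m}S_P$ with $m\ge0$.

Suppose that $j=1$. By Lemma \ref{lem:support}, $F$ embeds in $h_{A[1]}$ for some regular module $A$. Also, $F$ is a quotient of a subobject $F_1$ of $h_R$. As $h_{A[1]}$ is injective, the composite $F_1\to F\to h_{A[1]}$ extends to $h_\xi$ for some $\xi\colon R\to A[1]$. Thus $F\subset\im h_\xi=\tau^{-1}\im h_{\tau\xi}$, which lies in $\UU$ by the claim.

(3) We have seen that $\NN_0\neq\A$. Let $\WW$ be a Serre subcategory which properly contains $\NN_0$, and put $\YY:=\{Y\in\HH\mid h_Y\in\WW\}$. A short exact sequence $0\to Y'\to Y\to Y''\to0$ in $\HH$ gives an exact sequence
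\[
h_{Y''[-1]}\to h_{Y'}\to h_Y\to h_{Y''}\to h_{Y'[1]},
\]
whose outer terms lie in $\NN_0$ by Lemma \ref{lem:germ}. So $\YY$ is a Serre subcategory of $\HH$. By (1) and \eqref{eq:G0}, it contains $\tau^{-m}DH$ for some $m$.

The Auslander--Reiten triangles in $\B_2$ are short exact sequences in $\HH$. So if the middle term of such a triangle lies in $\YY$, then both end terms do. Knitting in both directions from the section formed by the summands of $\tau^{-m}DH$, we get $\B_2\subset\YY$. The injective resolution of a regular module is a short exact sequence in $\HH$, so $\YY=\HH$. Together with Lemma \ref{lem:germ} (1), this shows that $\WW$ contains all representable functors. Hence $\WW=\A$.
\end{proof}

We record a consequence of Proposition \ref{prop:end} (1):
\begin{equation}\label{eq:meets}
\text{if }F\notin\NN_i,\text{ then }\supp F\text{ meets both }\B_i\text{ and }\B_{i+1}.
\end{equation}
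In particular, each $\A_j$ is contained in every $\NN_i$, and $G_i\in\NN_j$ for $j\ne i$. By \eqref{eq:hom}, the support of any $F\in\A$ meets only finitely many $\B_j$, so $F\in\NN_i$ for almost all $i$.

\begin{lemma}\label{lem:intersection}
We have $\bigcap_{i\in\Z}\NN_i=\langle\A_j\mid j\in\Z\rangle$. For even $j$, every object of $\A_j$ has finite support.
\end{lemma}
\begin{proof}
We have just seen the inclusion $\supset$. Let $F$ lie in every $\NN_i$. For even $j$, the set $\B_j$ is a finite union of $\tau$-orbits, and $F\in\NN_{j-1}\cap\NN_j$. So $\supp F\cap\B_j$ is finite, which proves the second assertion. By Lemma \ref{lem:split}, we may now assume that $F$ vanishes on $\B_j$ for all even $j$.

Let $M$ and $N$ be regular modules, and take a projective resolution $0\to P_1\to P_0\to M\to0$. Each morphism $M\to N[1]$ factors through $P_1[1]\in\add\B_2$. By this and \eqref{eq:hom}, $F$ annihilates all morphisms between different $\B_j$ with $j$ odd. Hence $F$ is the direct sum of its restrictions to these $\B_j$.
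\end{proof}

For $\SS\in\Serre\A$, put $\SS_i:=\SS\cap\A_i$ and $I(\SS):=\{i\in\Z\mid\SS\not\subset\NN_i\}$.

\begin{theorem}\label{thm:structure}
The map $\SS\mapsto((\SS_i)_{i\in\Z},I(\SS))$ is an isomorphism from $\Serre\A$ to the poset in Proposition {\upshape\ref{prop:A} (2)}.
\end{theorem}
\begin{proof}
The map is well-defined by Proposition \ref{prop:end} (1), and it clearly preserves inclusions.

\un{The map is an order embedding.}
Suppose that $\SS_i\subset\SS_i'$ for all $i$ and that $I(\SS)\subset I(\SS')$. Let $F\in\SS$. We show $F\in\SS'$ by induction on the number of $i$ with $F\notin\NN_i$. If there is no such $i$, then by Lemma \ref{lem:intersection}, $F$ has a finite filtration with each factor in some $\SS_j\subset\SS'$. Otherwise choose such an $i$. Then $i\in I(\SS')$, so $\langle\SS',\NN_i\rangle=\A$ by Proposition \ref{prop:end} (3). Thus $F$ has a finite filtration with each factor in $\SS'$ or in $\NN_i$. The factors in $\NN_i$ lie in $\SS'$ by induction.

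\un{The map is surjective.}
Let $((\SS_i'),I)$ be a pair as in Proposition \ref{prop:A} (2). For each $i\in I$, the absorbing condition gives $m_i$ such that $\tau_i^mU_i\in\langle\SS_i',\SS_{i+1}'\rangle$ for all $m\ge m_i$. Put
\[
\SS:=\langle\,\SS_j'\ (j\in\Z),\ \tau_i^{m_i}G_i\ (i\in I)\,\rangle.
\]
Then $I(\SS)=I$ by \eqref{eq:meets}, and $\SS_j'\subset\SS_j$. Let $F\in\SS_j$. It has a finite filtration whose factors are subquotients of the generators of $\SS$, and these factors lie in $\A_j$. By Proposition \ref{prop:end} (2) and the choice of the $m_i$, they all belong to $\langle\SS_l'\mid l\in\Z\rangle\cap\A_j$. This intersection is $\SS_j'$, since the $\B_l$ are disjoint. Hence $\SS_j=\SS_j'$.
\end{proof}

By Lemmas \ref{lem:split} and \ref{lem:intersection}, for even $j$ we may identify Serre subcategories of $\A_j$ with subsets of $\B_j$. Let $\B_0'$ be the set of indecomposable non-projective preprojective modules, and $\B_2'$ the set of indecomposable preinjective modules. Both sets are countably infinite.

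\begin{corollary}\label{cor:ex}
The poset $\Ex(Q)$ is isomorphic to the poset of tuples $(\XX_0,\SS_1,\XX_2,I)$, where $\XX_0\subset\B_0'$, $\SS_1\in\Serre\A_1$, $\XX_2\subset\B_2'$ and $I\subset\{0,1\}$, subject to the following conditions.
\begin{enumerate}
\item If $0\in I$, then $\XX_0$ is cofinite in $\B_0'$ and $\SS_1$ is $\tau^{-1}$-absorbing.
\item If $1\in I$, then $\XX_2$ is cofinite in $\B_2'$ and $\SS_1$ is $\tau$-absorbing.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:modH}, $\Ex(Q)$ is the interval below $\DD=\A_{\B_0'\cup\B_1\cup\B_2'}$ in $\Serre\A$. We have $I(\DD)\subset\{0,1\}$ by \eqref{eq:meets}. Since $G_0\in\NN_{-1}$ and $G_1\in\NN_2$, both $\tau^{-m}G_0$ and $\tau^mG_1$ lie in $\DD$ for $m\gg0$. Thus $I(\DD)=\{0,1\}$, and we apply Theorem \ref{thm:structure}.
\end{proof}

\section{Proof of the main theorem}\label{sec4}
By a \emph{triple} we mean a poset $L$ together with two subsets $L^-$ and $L^+$. Isomorphisms and products of triples are defined componentwise. We consider the following two triples.
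\begin{itemize}
\item $\bL(Q)$ is the poset $\Serre\A_1$, with the subsets of $\tau^{-1}$-absorbing and of $\tau$-absorbing Serre subcategories.
\item $\bT$ is the poset $2^\Z$, with the subsets $\{X\mid m\in X\text{ for }m\ll0\}$ and $\{X\mid m\in X\text{ for }m\gg0\}$.
\end{itemize}
Interleaving two copies of $\Z$ gives $\bT\times\bT\iso\bT$.

Let $P_1,\dots,P_n$ be the indecomposable projective modules. The bijection $\B_0\to\Z$, $\tau^mP_x\mapsto nm+x$, identifies $\Serre\A_0$ and its two classes of absorbing elements with $\bT$, whatever $n$ is. So by Theorem \ref{thm:structure} and Corollary \ref{cor:ex}, the posets $\Sub(Q)$ and $\Ex(Q)$ depend only on $\bL(Q)$. Write $Q\sim Q'$ if $\bL(Q)\iso\bL(Q')$. To prove Theorem \ref{thm:main}, it suffices to show that $Q\sim Q'$ for all wild quivers $Q$ and $Q'$. We do this in three steps.

\medskip
\un{{\bf (Step 1)} We have $\bL(Q)\iso\bL(Q)\times\bT$.}

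Let $\OO$ be the $\tau$-orbit of an indecomposable regular module. Its members are pairwise non-isomorphic by Proposition \ref{prop:growth}, so we identify $\OO$ with $\Z$. Since $\A_1\subset\NN_0\cap\NN_1$, each object of $\A_1$ vanishes on almost all members of $\OO$. Lemma \ref{lem:split} gives
\[
\Serre\A_1\iso\Serre\A_{\B_1\setminus\OO}\times2^\Z.
\]
The category $\A_{\B_1\setminus\OO}$ is $\tau$-stable, so it defines a triple $\bL(Q,\OO)$ in the same way as $\A_1$ does. By the filtrations in Lemma \ref{lem:split}, a Serre subcategory of $\A_1$ is $\tau^{\pm1}$-absorbing if and only if both of its components are. Therefore
\begin{equation}\label{eq:orbit}
\bL(Q)\iso\bL(Q,\OO)\times\bT.
\end{equation}
The assertion now follows from $\bT\times\bT\iso\bT$. \qedb

\medskip
\un{{\bf (Step 2)} If $X$ is as in Theorem \ref{thm:CK} and $X^\perp\simeq\mmod kQ'$, then $Q\sim Q'$.}

We first describe $\A_1$ in terms of the category $\reg H$ alone. We claim that restriction is an equivalence from $\A_1$ to the category of those $k$-linear functors $F\colon(\reg H)^{\op}\to\mmod k$ for which both $F$ and $DF$ are finitely generated. Restriction is fully faithful, and it takes values in this category by Lemma \ref{lem:support}. Conversely, such a functor $F$ is the image of a morphism $\Hom(-,C)\to D\Hom(C',-)$ on $\reg H$, with $C$ and $C'$ regular. This morphism is given by an element of $D\Hom(C',C)\iso\Hom(C,\nu C')$. The image of the resulting morphism $h_C\to h_{\nu C'}$ lies in $\A_1$ by \eqref{eq:hom}, and it restricts to $F$.

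Now let $\Phi\colon\reg kQ'\to\reg kQ$ be the functor of Theorem \ref{thm:CK}, and let $\OO$ be the $\tau$-orbit of $Z$ in $\reg kQ'$. Then $\Phi$ induces an equivalence from the ideal quotient $(\reg kQ')/[\OO]$ to $\reg kQ$. So composition with $\Phi$ identifies the functors on $\reg kQ$ with the functors on $\reg kQ'$ which vanish on $\OO$. This identification respects finite generation and $D$, and it commutes with $\tau$. Hence $\bL(Q)\iso\bL(Q',\OO)$. By \eqref{eq:orbit} and Step 1,
\[
\bL(Q')\iso\bL(Q',\OO)\times\bT\iso\bL(Q)\times\bT\iso\bL(Q).
\]
\qedb

\medskip
Let $K_r$ be the quiver with $r$ arrows $1\to2$. By Step 2, Proposition \ref{prop:tilting} and induction on $n$, every wild quiver satisfies $Q\sim K_r$ for some $r\ge3$. So it remains to compare these quivers.

\medskip
\un{{\bf (Step 3)} We have $K_r\sim K_s$ for all $r,s\ge3$.}

Let $(a,b,c)\ne(1,1,1)$ be positive integers. Let $Q(a,b,c)$ be the wild quiver with $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $1\to3$. Its Euler form is
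\[
\chi(d,e)=d_1e_1+d_2e_2+d_3e_3-a\,d_1e_2-b\,d_2e_3-c\,d_1e_3.
\]
If $X$ is a quasi-simple regular module without self-extensions, then $X^\perp\simeq\mmod kK_r$ for some $r$. The Grothendieck group of $X^\perp$ is the lattice $\{e\in\Z^3\mid\chi(\un{\dim}\,X,e)=0\}$, with the restricted Euler form. Therefore
\begin{equation}\label{eq:r}
r=|\chi(u,v)-\chi(v,u)|\quad\text{for any basis $u,v$ of this lattice.}
\end{equation}

Let $S$ be the simple module at the vertex $2$. Choose arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma\colon1\to3$. Let $N$, $T$ and $N'$ be the indecomposable modules with dimension vectors $(1,1,1)$, $(1,0,1)$ and $(1,1,1)$ whose non-zero arrows are $\{\alpha,\gamma\}$, $\{\gamma\}$ and $\{\beta,\gamma\}$, respectively. There is a cycle of non-zero non-isomorphisms $S\to N\to T\to N'\to S$. Preprojective and preinjective modules lie on no such cycle, so $S$ is regular. Being simple, it is quasi-simple, and it has no self-extensions. Apply \eqref{eq:r} with $u=(1,0,0)$ and $v=(0,b,1)$. By Step 2 we get $Q(a,b,c)\sim K_{ab+c}$.

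The reflection at the source $1$ turns $Q(a,b,c)$ into $Q(b,c,a)$. It induces a derived equivalence which preserves $\B_1$ and commutes with $\tau$, so $Q(a,b,c)\sim Q(b,c,a)$. Hence
\begin{equation}\label{eq:kronecker}
K_{ab+c}\sim K_{bc+a}\sim K_{ca+b}.
\end{equation}
For $t\ge1$, the choices $(a,b,c)=(t,2,t+1)$ and $(t,2,t+2)$ give $K_{3t+1}\sim K_{3t+2}\sim K_{3t+4}$. So $K_r\sim K_4$ for all $r\ge4$ not divisible by $3$. For any $r\ge4$, the choice $(3,1,r-3)$ gives $K_r\sim K_{3r-8}$, and $3r-8\geq4$ is not divisible by $3$. Thus $K_r\sim K_4$ for all $r\ge4$.

It remains to treat $r=3$. We know that $Q(2,1,1)\sim K_3$. Let $X$ be the indecomposable representation of $Q(2,1,1)$ with dimension vector $(1,2,0)$. It is a projective representation of the full subquiver on $\{1,2\}$, so it has no self-extensions. It has the regular submodule $S$, so it is not preprojective. It has an indecomposable quotient whose dimension vector is the imaginary root $(1,1,0)$, so it is not preinjective. Thus $X$ is regular.

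The only indecomposable proper submodule of $X$ is $S$. If $X$ were not quasi-simple, we would therefore have $X/S\iso\tau^{-1}S$ for some copy of $S$ in $X$. This is impossible, as $(1,1,0)$ is not a real root. So Step 2 applies to $X$. We have $\chi(\un{\dim}\,X,e)=e_1-3e_3$. For $u=(3,0,1)$ and $v=(0,1,0)$, we find $\chi(u,v)=-6$ and $\chi(v,u)=-1$. Hence $K_3\sim Q(2,1,1)\sim K_5$ by \eqref{eq:r}. \qedb

\medskip
This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:inequivalent}
The categories of defects of $\mmod kK_r$, for $r\ge3$, are pairwise inequivalent. Indeed, their projective objects form the stable category of $kK_r$. In that category, the simple injective module $J_1$ is the only indecomposable object with no non-zero morphism to another one. The other indecomposable injective module $J_2$ is the only further indecomposable object which maps only to itself and to $J_1$. Finally, $\dim\Hom(J_2,J_1)=r$.
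\end{remark}

\begin{remark}
The category of defects of a module category depends only on its stable category. So the poset of Theorem \ref{thm:main} is also the poset of exact structures on $\mmod\Lambda$ for any algebra $\Lambda$ stably equivalent to the path algebra of a wild quiver. An example is $\Lambda=k[x_1,\dots,x_r]/(x_1,\dots,x_r)^2$ with $r\ge3$.
\end{remark}

\section{Ziegler spectra and exact structures revisited}\label{sec5}
We first recall the description of Ziegler spectra from \cite{Her,Kra}. A skeletally small abelian category $\CC$ is the category of finitely presented objects of a locally coherent Grothendieck category. Let $\Zg\CC$ be the space of indecomposable injective objects of the latter. The map
\[
\SS\mapsto O(\SS):=\{E\in\Zg\CC\mid\Hom(F,E)\neq0\text{ for some }F\in\SS\}
\]
is an isomorphism from $\Serre\CC$ to the poset of open sets, and $O(\SS)$ is homeomorphic to $\Zg\SS$.

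If $\CC$ is the category of finitely presented contravariant functors on $\mmod H$, then $\Zg\CC$ is the Ziegler spectrum $\Zg H$ of indecomposable pure-injective modules. Its isolated points are the finite-dimensional indecomposable modules, and these are also closed. The open set $O(\DD)$ is the complement of the indecomposable projective modules.

\begin{corollary}\label{cor:ziegler}
Let $Q$ and $Q'$ be wild quivers. Then $\Zg kQ$ and $\Zg kQ'$ become homeomorphic after identifying topologically indistinguishable points. If $k$ is countable, then they are homeomorphic.
\end{corollary}
\begin{proof}
Put $H=kQ$, $Z(Q):=O(\A_1)$, and $\Omega_i:=O(\DD)\setminus O(\DD\cap\NN_i)$ for $i=0,1$. Let $\mathcal P$ and $\mathcal J$ be the sets of indecomposable preprojective and preinjective modules. By Corollary \ref{cor:ex}, the category $\DD\cap\NN_i$ is a maximal proper Serre subcategory of $\DD$. So $\Omega_i$ is non-empty, and every open set either contains it or misses it. The same corollary gives a partition
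\[
\Zg H=\mathcal P\sqcup\Omega_0\sqcup Z(Q)\sqcup\Omega_1\sqcup\mathcal J,
\]
and shows that a subset $V$ is open if and only if the following conditions hold.
\begin{itemize}
\item The set $V\cap Z(Q)$ is open in $Z(Q)$. Let $\SS_1\in\Serre\A_1$ correspond to it.
\item If $V$ meets $\Omega_0$, then $V$ contains $\Omega_0$ and almost all of $\mathcal P$, and $\SS_1$ is $\tau^{-1}$-absorbing.
\item If $V$ meets $\Omega_1$, then $V$ contains $\Omega_1$ and almost all of $\mathcal J$, and $\SS_1$ is $\tau$-absorbing.
\end{itemize}

The isomorphism $\bL(Q)\iso\bL(Q')$ of Section \ref{sec4} is induced by a homeomorphism $Z(Q)\to Z(Q')$. Indeed, \eqref{eq:orbit} comes from the decomposition of $Z(Q)$ into the open set $\Zg\A_{\B_1\setminus\OO}$ and the discrete open set $\OO$. All other isomorphisms used there come from equivalences of abelian categories or from bijections of discrete spaces. Combine this homeomorphism with arbitrary bijections between the two sets $\mathcal P$ and between the two sets $\mathcal J$. We obtain a homeomorphism between the spaces obtained from $\Zg kQ$ and $\Zg kQ'$ by collapsing each $\Omega_i$ to a point. This proves the first assertion.

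For the second, it suffices to show that $\Omega_i$ has exactly $2^{\aleph_0}$ points when $k$ is countable. For a countable ring, a closed set of the Ziegler spectrum has exactly $2^{\aleph_0}$ points if the corresponding quotient of the functor category has no Krull--Gabriel dimension \cite[Section 8]{Zie}, \cite[Section 7.2]{Pre3}. So it is enough to show that $\DD/(\DD\cap\NN_i)$ has no simple object.

For $F\in\A$, let $d_F$ be the germ at infinity of the function $m\mapsto\dim F(\tau_i^mC)$, where $C\in\B_1$ is fixed. This is additive in $F$, and it vanishes exactly on $\NN_i$ by Proposition \ref{prop:end} (1). Suppose that $F\in\DD$ is simple in the quotient category. Then each subquotient of $F$ has germ $0$ or $d_F$. As $\langle F,\NN_i\rangle=\A$, the germ of every object of $\A$ is a non-negative integer multiple of $d_F$. Applying this to $\tau F$ and $\tau^{-1}F$, we see that $d_F$ is constant. This contradicts Proposition \ref{prop:end} (1).
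\end{proof}

\begin{remark}
For uncountable $k$, the proof shows that the two spectra are homeomorphic as soon as the corresponding closed sets $\Omega_0$ and $\Omega_1$ have equal cardinalities. We do not determine these cardinalities here.
\end{remark}

For the last result we need the description of the spectrum of a Euclidean quiver \cite{Pre2,Rin3}. Its infinite-dimensional points are a Pr\"ufer module $S_\infty$ and an adic module $\widehat S$ for each simple regular module $S$, together with the generic module $G$. A subset $V$ is closed if and only if the following conditions hold.
\begin{itemize}
\item If $\Hom(S,N)\neq0$ for infinitely many finite-dimensional $N\in V$, then $S_\infty\in V$.
\item If $\Hom(N,S)\neq0$ for infinitely many finite-dimensional $N\in V$, then $\widehat S\in V$.
\item If $V$ is infinite or has an infinite-dimensional point, then $G\in V$.
\end{itemize}

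\begin{corollary}\label{cor:classification}
For quivers $Q$ and $Q'$, we have $\Ex(Q)\iso\Ex(Q')$ if and only if one of the following holds.
\begin{enumerate}
\item Both are Dynkin, with the same number of indecomposable non-projective modules.
\item Both are Euclidean, with the same tubular type.
\item Both are wild.
\end{enumerate}
\end{corollary}
\begin{proof}
We identify $\Ex(Q)$ with $\Serre\DD$, and with the poset of open sets of $O(\DD)$. Its atoms are the categories $\langle S_M\rangle$, where $M$ is an indecomposable non-projective module.

If $Q$ is Dynkin, then $\Ex(Q)$ is the power set of the finite set of these modules, by Lemma \ref{lem:split}. Otherwise $\Ex(Q)$ is infinite. If $Q$ is Euclidean, then exactly one maximal proper element contains all atoms, namely the complement of $G$. If $Q$ is wild, then there are at least two, namely $\DD\cap\NN_0$ and $\DD\cap\NN_1$. So the poset distinguishes the three types. By Theorem \ref{thm:main}, only the Euclidean case remains.

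Euclidean quivers of the same tubular type are related by a sequence of reflections. Under the derived equivalence given by one reflection, the set of indecomposable non-projective modules loses one object and gains another. So the poset $\Ex(Q)$ is unchanged, by Lemma \ref{lem:split}.

Conversely, let $Q$ be Euclidean. By the description above, each irreducible closed subset of $O(\DD)$ is the closure of a unique point. Hence $\Ex(Q)$ determines the space $O(\DD)$. Define a graph whose vertices are the points which are neither open nor closed, that is, the Pr\"ufer and adic modules. Join two vertices if they are exactly the vertices in the closure of some set of isolated points.

A set containing infinitely many preprojective or preinjective modules has infinitely many vertices in its closure. For an indecomposable regular module $N$, we have $\Hom(S,N)\neq0$ if and only if $S$ is the regular socle of $N$, and $\Hom(N,S)\ne0$ if and only if $S$ is its regular top. It follows that the edges are exactly the pairs $\{S_\infty,\widehat{S'}\}$ with $S$ and $S'$ in the same tube. Thus a tube of rank $p$ contributes a connected component which is complete bipartite on $p+p$ vertices, and the graph determines the tubular type.
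\end{proof}

\end{document}
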